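# A short proof for tests of relevant changes in eigensystems of functional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Kutta (2019) proposed self-normalized tests for a relevant change, at an unknown time, in an eigenvalue or eigenfunction of the covariance operator of a functional time series. Their main theorems say that these tests are consistent and have asymptotic level $\alpha$. We derive both theorems by one short argument from textbook results. It needs no Gaussian approximation in function space and no separate tightness proof. It also works under fourth moments, and it improves the rate for the change point estimator from $o_P(N^{-1/2})$ to $O_P(N^{-1})$.

Keywords: functional time series, relevant changes, eigenvalues, eigenfunctions, self-normalization, martingale decomposition

## 1 Introduction

Functional principal component analysis describes a sample of curves by a few eigenfunctions of its covariance operator. For a time series, this description is useful only if the eigensystem stays nearly constant. Dette and Kutta (2019), abbreviated DK, test whether a given eigenvalue or eigenfunction changes by more than a prescribed amount. Such relevant hypotheses were brought into change point analysis by Dette and Wied (2016). The tests use self-normalization (Shao and Zhang, 2010) in the form developed by Dette, Kokot and Volgushev (2018).

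The proof in DK rests on several specialized results. The rate of the change point estimator is adapted from Dette, Kokot and Volgushev (2018). The estimator is removed with a version of the Hilbert space Gaussian approximation of Berkes, Horváth and Rice (2013). The eigenelements are linearized with the sequential expansions of Aue, Dette and Rice (2019) and a weighted maximal inequality of Aue, Rice and Sönmez (2018). Tightness and finite dimensional convergence are then checked through $m$-dependent approximations. We are not aware of another proof of these theorems. The closest related results concern two samples (Aue, Dette and Rice, 2019) and spectral density operators (van Delft and Dette, 2020, 2022).

The present paper replaces these ingredients by three observations.

1. An identity for the means of three adjacent blocks, together with the ergodic theorem, shows that only $O_P(1)$ observations are misclassified. They can be discarded by the triangle inequality.
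2. The error in linearizing an eigenelement is at most a constant times the squared error of the covariance estimator, *however large that error is*. The statistics give the weight $\lambda^2$ to an estimator based on a fraction $\lambda$ of the data. The two squares match, so short subsamples need no separate treatment.
3. Partial sums of the centered products $X_n\otimes X_n$ are martingales up to boundary terms. One scalar martingale, running through both regimes, gives the joint limit.

The underlying devices are known. The block identity is the analysis of variance decomposition behind the clustering method of Ward (1963). The rate $O_P(N^{-1})$ is familiar under weak dependence conditions (Bai, 1994; Aue, Rice and Sönmez, 2018), and Ryabko and Ryabko (2008) proved consistency of a different estimator under ergodicity. Expansions of empirical eigenelements appear in Dauxois, Pousse and Romain (1982) and Hall and Hosseini-Nasab (2006). Koltchinskii and Lounici (2016) give a global quadratic remainder bound for spectral projectors. The martingale decomposition is due to Gordin (1969), and van Delft and Dette (2022) also use martingale approximation for pivotal inference. Our contribution is the short route to the theorems of DK that these devices provide.

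Section 2 recalls the tests and states the results. Appendix A contains the proofs. Appendix B states the textbook facts that we use and proves all auxiliary results.

## 2 Testing for relevant changes

Let $(X_n^{(1)})_{n\in\mathbb Z}$ and $(X_n^{(2)})_{n\in\mathbb Z}$ be centered stationary sequences in $L^2[0,1]$. For some $\theta_0\in(0,1)$ and $k_0=\lfloor N\theta_0\rfloor$, we observe
$$
X_n=\begin{cases}X_n^{(1)},&1\le n\le k_0\quad\text{(regime 1)},\\ X_n^{(2)},&k_0<n\le N\quad\text{(regime 2)}.\end{cases}
$$
Let $\mathcal H$ be the Hilbert space of symmetric kernels in $L^2([0,1]^2)$. We identify a kernel $h$ with its integral operator, whose operator norm is at most $\|h\|$. For a random element $\xi$ we write $\|\xi\|_s=(\mathbb E\|\xi\|^s)^{1/s}$. Put
$$
c^{(i)}=\mathbb E[X_0^{(i)}\otimes X_0^{(i)}],\quad Y_n^{(i)}=X_n^{(i)}\otimes X_n^{(i)}-c^{(i)},\quad Z_n=X_n\otimes X_n,\quad Y_n=Z_n-\mathbb EZ_n .
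$$
An interval used as an index set stands for the integers it contains. Averages over an index set $A$ are denoted by $\bar Z_A$ and $\bar Y_A$, and an empty average is $0$.

Let $\tau_1^{(i)}\ge\tau_2^{(i)}\ge\cdots$ be the eigenvalues of $c^{(i)}$. The corresponding eigenfunctions $v_k^{(i)}$ are completed to an orthonormal basis by functions with eigenvalue $0$. Fix $j\le p$, and choose signs such that $\langle v_j^{(1)},v_j^{(2)}\rangle\ge0$. For thresholds $\Delta_\tau,\Delta_v\ge0$, the two null hypotheses are
$$
E_j:=(\tau_j^{(1)}-\tau_j^{(2)})^2\le\Delta_\tau\qquad\text{and}\qquad D_j:=\|v_j^{(1)}-v_j^{(2)}\|^2\le\Delta_v .
$$

### 2.1 Change point estimation

Throughout, $0\le\varepsilon<\min\{\theta_0,1-\theta_0\}$. Let $\hat k=N\hat\theta$ maximize
$$
f(k)=\frac{k(N-k)}{N^2}\,\big\|\bar Z_{(0,k]}-\bar Z_{(k,N]}\big\|^2
$$
over the integers $1\le k\le N-1$ with $N\varepsilon\le k\le N(1-\varepsilon)$.

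**Assumption 2.1.** *For $i=1,2$ the following holds.*

1. *$X_n^{(i)}=g^{(i)}(\epsilon_n,\epsilon_{n-1},\dots)$ for a measurable map $g^{(i)}$ and i.i.d. innovations $(\epsilon_n)_{n\in\mathbb Z}$.*
2. *$\mathbb EX_0^{(i)}=0$ and $\|X_0^{(i)}\|_4<\infty$.*
3. *Let $(\epsilon_n^*)$ be an independent copy of $(\epsilon_n)$ and $X_{m,m}^{(i)}=g^{(i)}(\epsilon_m,\dots,\epsilon_1,\epsilon_0^*,\epsilon_{-1}^*,\dots)$. Then $\sum_{m\ge1}\|X_m^{(i)}-X_{m,m}^{(i)}\|_4<\infty$.*

This is the $L^4$-$m$-approximability of Hörmann and Kokoszka (2010). DK require moments of order $4+\delta$ and $\sum_m a_m^{1/\kappa}<\infty$, where $a_m=\mathbb E\|X_m^{(i)}-X_{m,m}^{(i)}\|^{4+\delta}$ and $\kappa>4+\delta$. Their condition implies ours, because $\|X_m^{(i)}-X_{m,m}^{(i)}\|_4\le a_m^{1/(4+\delta)}\le a_m^{1/\kappa}$ once $a_m\le1$.

**Proposition 2.2.** *If parts 1 and 2 of Assumption 2.1 hold and $c^{(1)}\ne c^{(2)}$, then $\hat\theta=\theta_0+O_P(1/N)$.*

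For $\theta\in(0,1)$ and $\lambda\in[0,1]$ define
$$
I_1(\theta,\lambda)=(0,\,N\theta\lambda],\qquad I_2(\theta,\lambda)=(N\theta,\,N\theta+N(1-\theta)\lambda].
$$
The sequential covariance estimators of DK and their errors are
$$
\hat c^{(i)}(\lambda)=\bar Z_{I_i(\hat\theta,\lambda)},\qquad h_i(\lambda)=\hat c^{(i)}(\lambda)-c^{(i)} .
$$
A continuous linear form $\ell$ on $\mathcal H$ has in regime $i$ the long run variance
$$
\sigma_i^2(\ell)=\sum_{m\in\mathbb Z}\operatorname{Cov}\big(\ell(Y_0^{(i)}),\ell(Y_m^{(i)})\big).\tag{2.1}
$$
We write $\mathbb B$ for a standard Brownian motion and $\to_D$ for weak convergence, which for processes refers to $D[0,1]$.

**Proposition 2.3.** *Let Assumption 2.1 hold.*

*(a) If $c^{(1)}\ne c^{(2)}$ or $\varepsilon>0$, then*
$$
\beta_N:=\sup_{0\le\lambda\le1}\lambda\big(\|h_1(\lambda)\|+\|h_2(\lambda)\|\big)=O_P(N^{-1/2}).
$$

*(b) Let $c^{(1)}\ne c^{(2)}$, and let $\ell_1,\ell_2$ be continuous linear forms with $\sigma_i:=\sigma_i(\ell_i)>0$. Then the process*
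$$
G_N(\lambda):=\sqrt N\lambda\,\big\{\ell_1(h_1(\lambda))+\ell_2(h_2(\lambda))\big\}
$$
*satisfies $G_N\to_D\sigma\mathbb B$, where $\sigma^2=\sigma_1^2/\theta_0+\sigma_2^2/(1-\theta_0)$.*

### 2.2 Relevant changes in the eigenvalues

**Assumption 2.4.** *$\tau_1^{(i)}>\dots>\tau_{p+1}^{(i)}>0$ for $i=1,2$.*

Let $\nu$ be any probability measure on $(0,1)$, and let $\hat\tau_{j,\lambda}^{(i)}$ be the $j$-th largest eigenvalue of $\hat c^{(i)}(\lambda)$. Set
$$
\hat E(\lambda)=(\hat\tau_{j,\lambda}^{(1)}-\hat\tau_{j,\lambda}^{(2)})^2,\qquad \hat V=\Big[\int\lambda^4\{\hat E(\lambda)-\hat E(1)\}^2\,\nu(d\lambda)\Big]^{1/2}.
$$
For $\alpha\in(0,1)$ let $q_{1-\alpha}$ be the $(1-\alpha)$-quantile of
$$
W=\mathbb B(1)/Q,\qquad Q=\Big[\int\lambda^2\{\mathbb B(\lambda)-\lambda\mathbb B(1)\}^2\,\nu(d\lambda)\Big]^{1/2}.
$$
The test rejects if $(\hat E(1)-\Delta_\tau)/\hat V>q_{1-\alpha}$. We clear the denominator, so that the rule is also defined when $\hat V=0$. The variance parameters of DK are $\sigma_E^{(i)}=\sigma_i(\ell_E^{(i)})$, where
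$$
\ell_E^{(i)}(h)=\langle hv_j^{(i)},v_j^{(i)}\rangle .
$$

**Theorem 2.5** (DK, Theorem 2.5). *Let Assumptions 2.1 and 2.4 hold, and let $\sigma_E^{(1)},\sigma_E^{(2)}>0$. Then*
$$
\mathbb P\big(\hat E(1)-\Delta_\tau>q_{1-\alpha}\hat V\big)\to\begin{cases}0,&E_j<\Delta_\tau,\\ \alpha,&E_j=\Delta_\tau>0,\\ 1,&E_j>\Delta_\tau.\end{cases}
$$

### 2.3 Relevant changes in the eigenfunctions

Let $\hat v_{j,\lambda}^{(i)}$ be a unit eigenfunction of $\hat c^{(i)}(\lambda)$ for the eigenvalue $\hat\tau_{j,\lambda}^{(i)}$, with $\langle\hat v_{j,\lambda}^{(i)},v_j^{(i)}\rangle\ge0$. If it is not unique, any measurable choice may be used. Set
$$
\hat D(\lambda)=\|\hat v_{j,\lambda}^{(1)}-\hat v_{j,\lambda}^{(2)}\|^2,\qquad \hat U=\Big[\int\lambda^4\{\hat D(\lambda)-\hat D(1)\}^2\,\nu(d\lambda)\Big]^{1/2}.
$$
For applications DK replace $\hat D$ by the sign-free version
$$
\hat D^*(\lambda)=\min_\pm\|\hat v_{j,\lambda}^{(1)}\pm\hat v_{j,\lambda}^{(2)}\|^2=\min\{\hat D(\lambda),\,4-\hat D(\lambda)\}.
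$$
Their variance parameters are $\sigma_D^{(i)}=\sigma_i(\ell_D^{(i)})$, where
$$
\ell_D^{(i)}(h)=-\langle R^{(i)}hv_j^{(i)},v_j^{(3-i)}\rangle,\qquad R^{(i)}x=\sum_{k\ne j}\frac{\langle x,v_k^{(i)}\rangle}{\tau_j^{(i)}-\tau_k^{(i)}}\,v_k^{(i)} .
$$
The sum runs over the completed basis. By Assumption 2.4, $R^{(i)}$ is a bounded self-adjoint operator.

**Theorem 2.6** (DK, Theorem 2.6). *Let Assumptions 2.1 and 2.4 hold, and let $\sigma_D^{(1)},\sigma_D^{(2)}>0$. Then*
$$
\mathbb P\big(\hat D(1)-\Delta_v>q_{1-\alpha}\hat U\big)\to\begin{cases}0,&D_j<\Delta_v,\\ \alpha,&D_j=\Delta_v,\\ 1,&D_j>\Delta_v.\end{cases}
$$
*The same holds for the test built from $\hat D^*$, unless $D_j=\Delta_v=2$.*

**Remark 2.7.** DK do not explicitly exclude the two degenerate cases left out above, but the limit $\alpha$ is false in both.

- Let $E_j=\Delta_\tau=0$ and $\alpha=1/2$. Then $q_{1-\alpha}=0$, and the test rejects whenever the two estimated eigenvalues differ. For i.i.d. Gaussian data and $j=1$ this happens almost surely. The proof in DK also uses $\Delta_\tau>0$ when $E_j=0$.
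- Let $D_j=\Delta_v=2$ and $\alpha\le1/2$. Since $\hat D^*\le2$, the sign-free test never rejects.

## Appendix A: Proofs

### A.1 Proof of Proposition 2.2

For disjoint nonempty index sets put
$$
w(A,B):=\frac{|A||B|}{|A|+|B|}\|\bar Z_A-\bar Z_B\|^2=|A|\|\bar Z_A\|^2+|B|\|\bar Z_B\|^2-|A\cup B|\|\bar Z_{A\cup B}\|^2 .
$$
The second expression shows that
$$
w(A,B)+w(A\cup B,C)=w(B,C)+w(A,B\cup C).\tag{A.1}
$$
Suppose that $\hat k>k_0$, and take $A=(0,k_0]$, $B=(k_0,\hat k]$ and $C=(\hat k,N]$. For large $N$ the index $k_0$ is admissible in the maximization, so
$$
w(A\cup B,C)=Nf(\hat k)\ge Nf(k_0)=w(A,B\cup C).
$$
By (A.1), $w(A,B)\le w(B,C)$. Cancelling $|B|$ and using $|A|+|B|\le N$ gives
$$
\sqrt{\frac{k_0}{N}}\,\big\|c^{(1)}-c^{(2)}+\bar Y_A-\bar Y_B\big\|\le\sqrt{\frac{|C|}{N-k_0}}\,\big\|\bar Y_B-\bar Y_C\big\|.\tag{A.2}
$$

Each of the three blocks lies in one regime and has a deterministic endpoint. For $a\in\mathbb Z$, let $\rho_K(a)$ be the supremum of $\|\bar Y_J^{(i)}\|$ over $i=1,2$ and all blocks $J=(a,a+m]$ or $J=(a-m,a]$ with $m\ge K$. Its law does not depend on $a$. By the ergodic theorem (T1), applied in both time directions, $\rho_1(a)<\infty$ and $\rho_K(a)\to0$ almost surely as $K\to\infty$.

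Put $d=\|c^{(1)}-c^{(2)}\|>0$. If $k_0\ge K$ and $\hat k\ge k_0+K$, then (A.2) implies
$$
d\sqrt{\frac{k_0}{N}}\le3\rho_K(k_0)+\rho_K(N)+\sqrt{\frac{K}{N-k_0}}\,\rho_1(N),
$$
where the last term covers the case $|C|<K$. For fixed $K$ that term is $o_P(1)$. Hence
$$
\limsup_{N\to\infty}\mathbb P(\hat k\ge k_0+K)\le2\,\mathbb P\big(\rho_K(0)\ge d\sqrt{\theta_0}/5\big),
$$
which tends to $0$ as $K\to\infty$. The event $\hat k\le k_0-K$ is the mirror image, with $A=(k_0,N]$, $B=(\hat k,k_0]$ and $C=(0,\hat k]$. $\square$

### A.2 Proof of Proposition 2.3

Write $\theta_1=\theta_0$, $\theta_2=1-\theta_0$, $\hat N_1=\hat k$ and $\hat N_2=N-\hat k$. Abbreviate $I_i=I_i(\theta_0,\lambda)$ and $\hat I_i=I_i(\hat\theta,\lambda)$. For every $\lambda$, including those for which $\hat I_i$ is empty,
$$
|\hat I_i|\,h_i(\lambda)=\sum_{n\in\hat I_i}(Z_n-c^{(i)}),\qquad|\hat I_i|=\lfloor\lambda\hat N_i\rfloor.\tag{A.3}
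$$

**Step 1: Removing the estimated change point.** Let $c^{(1)}\ne c^{(2)}$. By Proposition 2.2 and Lemma B.1(a),
$$
r_N:=N|\hat\theta-\theta_0|+1=O_P(1),\qquad\mu_N:=\max_{n\le N}\|Z_n\|+\|c^{(1)}\|+\|c^{(2)}\|=o_P(\sqrt N).
$$
The endpoints of $I_i$ and $\hat I_i$ differ by at most $r_N-1$, so the two sets differ in at most $2r_N$ indices. Also, $|\hat I_i|$ differs from $N\theta_i\lambda$ by at most $r_N$. Both $\|h_i(\lambda)\|$ and $\|Z_n-c^{(i)}\|$ are bounded by $\mu_N$, and $I_i$ lies in regime $i$. Therefore (A.3) yields
$$
\sup_\lambda\Big\|N\theta_i\lambda\,h_i(\lambda)-\sum_{n\in I_i}Y_n\Big\|\le3r_N\mu_N=o_P(\sqrt N).\tag{A.4}
$$

**Step 2: The bound and the limit.** If $c^{(1)}\ne c^{(2)}$, part (a) follows from (A.4) and Lemma B.1(a). With the process $\mathbb B_N$ of Lemma B.1(b), (A.4) also gives
$$
G_N(\lambda)=\frac{\sigma_1}{\theta_1}\mathbb B_N(\theta_1\lambda)+\frac{\sigma_2}{\theta_2}\big\{\mathbb B_N(\theta_1+\theta_2\lambda)-\mathbb B_N(\theta_1)\big\}+o_P(1)
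$$
uniformly in $\lambda$. With $\mathbb B$ in place of $\mathbb B_N$, the two terms are independent Brownian motions with variance parameters $\sigma_1^2/\theta_1$ and $\sigma_2^2/\theta_2$. The continuous mapping theorem proves (b).

It remains to prove (a) when $c^{(1)}=c^{(2)}$. If $\hat I_i$ is nonempty, then $\lambda\hat N_i\le2|\hat I_i|$. Otherwise $\lambda\hat N_i<1$ and $h_i(\lambda)=-c^{(i)}$. In both cases (A.3) gives
$$
\hat N_i\,\lambda\|h_i(\lambda)\|\le2\Big\|\sum_{n\in\hat I_i}Y_n\Big\|+\|c^{(i)}\|.\tag{A.5}
$$
The right side is $O_P(\sqrt N)$ uniformly in $\lambda$ by Lemma B.1(a), and $\hat N_i\ge N\varepsilon$. $\square$

### A.3 Proof of Theorems 2.5 and 2.6

Let $(\hat T,T,\Delta)$ denote either $(\hat E,E_j,\Delta_\tau)$ or $(\hat D,D_j,\Delta_v)$. Define
$$
H_N(\lambda)=\sqrt N\lambda^2\{\hat T(\lambda)-T\},\qquad\Psi(x)=x(1)-q_{1-\alpha}\Big[\int\{x(\lambda)-\lambda^2x(1)\}^2\,\nu(d\lambda)\Big]^{1/2}.
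$$
The functional $\Psi$ is Lipschitz for the supremum norm, and $\Psi(0)=0$. The test rejects exactly when
$$
\Psi(H_N)>\sqrt N(\Delta-T).\tag{A.6}
$$
Form $G_N$ from the linear forms $\ell_1,\ell_2$ of Lemma B.2. Multiplying the inequality of that lemma by $\sqrt N\lambda^2$ gives
$$
\sup_\lambda|H_N(\lambda)-\lambda G_N(\lambda)|\le L\sqrt N\beta_N^2.\tag{A.7}
$$

**The case $T\ne\Delta$.** We have $\beta_N=o_P(1)$. This is Proposition 2.3(a), except when $\varepsilon=0$ and $c^{(1)}=c^{(2)}$, where it is Lemma B.3. Since $|G_N|\le\sqrt N\beta_N\max_i\|\ell_i\|$, (A.7) shows that $\sup_\lambda|H_N(\lambda)|=o_P(\sqrt N)$. The probability of (A.6) therefore tends to $0$ if $T<\Delta$ and to $1$ if $T>\Delta$.

**The case $T=\Delta$.** Here $T>0$. In Theorem 2.5 this is assumed. In Theorem 2.6, $D_j=0$ would force $\ell_D^{(i)}=0$ and hence $\sigma_D^{(i)}=0$, because $R^{(i)}v_j^{(i)}=0$. Consequently $c^{(1)}\ne c^{(2)}$ and $\sigma_i(\ell_i)>0$. By Proposition 2.3, the right side of (A.7) is $O_P(N^{-1/2})$ and
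$$
\Psi(H_N)\to_D\sigma\{\mathbb B(1)-q_{1-\alpha}Q\}.
$$
The variable $Q$ is a function of the Brownian bridge, so it is independent of $\mathbb B(1)$. It is almost surely positive by Fubini's theorem. Thus neither the limit nor $W$ has atoms, and the probability of (A.6) tends to $\mathbb P(W>q_{1-\alpha})=\alpha$.

**The sign-free statistic.** Since $D_j\le2$, we have $|\hat D^*-D_j|\le|\hat D-D_j|$, which settles the case $D_j\ne\Delta_v$. Now let $D_j=\Delta_v<2$. The two statistics differ only where $\hat D(\lambda)>2$. By Lemma B.2, this requires $\|h_1(\lambda)\|^2+\|h_2(\lambda)\|^2\ge\eta$ for some constant $\eta>0$. Hence that lemma holds for $\hat D^*$ with the constant $L+4/\eta$, and the preceding paragraph applies unchanged. $\square$

## Appendix B: Technical details and supplementary results

We use the following standard facts.

**(T1) Ergodic theorem.** The averages of an integrable, stationary and ergodic sequence in a separable Hilbert space converge almost surely to its mean. (Apply Birkhoff's theorem to finitely many coordinates and to the norm of the remainder.) Measurable shifts of an i.i.d. sequence are ergodic in both time directions.

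**(T2) Doob's inequality.** Square integrable martingale differences $M_n$ in a separable Hilbert space satisfy $\mathbb E\max_{k\le N}\|\sum_{n\le k}M_n\|^2\le4\sum_{n\le N}\mathbb E\|M_n\|^2$.

**(T3) Martingale invariance principle** (Billingsley, 1999, Section 18). For each $N$, let $(\zeta_{N,n})_{n\ge1}$ be real, square integrable martingale differences for a filtration $(\mathcal F_n)$. Suppose that for all $t,\eta>0$,
$$
\sum_{n\le Nt}\mathbb E[\zeta_{N,n}^2\mid\mathcal F_{n-1}]\to t\ \text{ in probability},\qquad\sum_{n\le Nt}\mathbb E\big[\zeta_{N,n}^2\mathbf 1\{|\zeta_{N,n}|>\eta\}\big]\to0.
$$
Then the process $t\mapsto\sum_{n\le Nt}\zeta_{N,n}$ converges weakly to $\mathbb B$.

**(T4) Weyl's inequality.** The $j$-th largest eigenvalues of two nonnegative compact operators differ by at most the operator norm of their difference.

### B.1 Partial sums of the covariance kernel

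**Lemma B.1.** *Under Assumption 2.1 the series (2.1) converges absolutely, and the following holds.*

*(a) $\max_{n\le N}\|Z_n\|=o_P(\sqrt N)$ and $\max_{0\le a<b\le N}\|\sum_{a<n\le b}Y_n\|=O_P(\sqrt N)$.*

*(b) Suppose that $\sigma_i=\sigma_i(\ell_i)>0$ for $i=1,2$, and put $\xi_n=\ell_i(Y_n)/\sigma_i$ for $n$ in regime $i$. Then $\mathbb B_N(t):=N^{-1/2}\sum_{n\le Nt}\xi_n$ satisfies $\mathbb B_N\to_D\mathbb B$.*

*Proof.* Let $\mathcal F_n=\sigma(\epsilon_k:k\le n)$. The variable $X_{m,m}^{(i)}$ is independent of $\mathcal F_0$ and has the law of $X_0^{(i)}$. Hence
$$
\mathbb E[Y_m^{(i)}\mid\mathcal F_0]=\mathbb E\big[X_m^{(i)}\otimes X_m^{(i)}-X_{m,m}^{(i)}\otimes X_{m,m}^{(i)}\,\big|\,\mathcal F_0\big].
$$
Since $\|x\otimes x-y\otimes y\|\le(\|x\|+\|y\|)\|x-y\|$, the Cauchy–Schwarz inequality gives
$$
\sum_{m\ge1}\big\|\mathbb E[Y_m^{(i)}\mid\mathcal F_0]\big\|_2\le2\|X_0^{(i)}\|_4\sum_{m\ge1}\|X_m^{(i)}-X_{m,m}^{(i)}\|_4<\infty.\tag{B.1}
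$$
Following Gordin (1969), define the stationary, square integrable sequences
$$
\Gamma_n^{(i)}=\sum_{m\ge1}\mathbb E[Y_{n+m}^{(i)}\mid\mathcal F_n],\qquad M_n^{(i)}=Y_n^{(i)}+\Gamma_n^{(i)}-\Gamma_{n-1}^{(i)} .
$$
As $\mathbb E[Y_n^{(i)}+\Gamma_n^{(i)}\mid\mathcal F_{n-1}]=\Gamma_{n-1}^{(i)}$, the $M_n^{(i)}$ are martingale differences. Moreover,
$$
\sum_{a<n\le b}Y_n^{(i)}=\sum_{a<n\le b}M_n^{(i)}+\Gamma_a^{(i)}-\Gamma_b^{(i)}.\tag{B.2}
$$
Identically distributed, square integrable variables $U_n\ge0$ satisfy
$$
\mathbb P\big(\max_{1\le n\le N}U_n>\eta\sqrt N\big)\le\eta^{-2}\,\mathbb E\big[U_1^2\mathbf 1\{U_1>\eta\sqrt N\}\big]\to0
$$
for every $\eta>0$. So the maxima of $\|X_n^{(i)}\otimes X_n^{(i)}\|$ and $\|\Gamma_n^{(i)}\|$ over $0\le n\le N$ are $o_P(\sqrt N)$. Together with (B.2) and (T2), applied in each regime, this proves (a).

For $m\ge1$, the $m$-th covariance in (2.1) is bounded in absolute value by $\|\ell\|^2\|Y_0^{(i)}\|_2\|\mathbb E[Y_m^{(i)}\mid\mathcal F_0]\|_2$. By (B.1) the series converges absolutely, and (B.2) then yields
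$$
\sigma_i^2(\ell)=\lim_{N\to\infty}\frac1N\,\mathbb E\Big[\Big(\sum_{n=1}^N\ell(Y_n^{(i)})\Big)^2\Big]=\mathbb E\big[\ell(M_0^{(i)})^2\big].
$$

For (b), put $\zeta_{N,n}=\ell_i(M_n^{(i)})/(\sigma_i\sqrt N)$, with $i=1$ for $n\le k_0$ and $i=2$ for $n>k_0$. By (B.2), $\mathbb B_N(t)=\sum_{n\le Nt}\zeta_{N,n}+o_P(1)$ uniformly in $t\in[0,1]$. For each $i$, the sequence $\mathbb E[\ell_i(M_n^{(i)})^2\mid\mathcal F_{n-1}]/\sigma_i^2$ is stationary and ergodic with mean $1$. Thus (T1) gives the first condition of (T3). The second holds because each $\sqrt N\zeta_{N,n}$ has one of two fixed square integrable laws. $\square$

### B.2 Expansion of the eigensystem

The next lemma is deterministic, and it does not require the errors $h_i(\lambda)$ to be small.

**Lemma B.2.** *Let Assumption 2.4 hold. For $(\hat T,T)=(\hat E,E_j)$ put $\ell_i=2(\tau_j^{(i)}-\tau_j^{(3-i)})\ell_E^{(i)}$. For $(\hat T,T)=(\hat D,D_j)$ put $\ell_i=2\ell_D^{(i)}$. There is a constant $L$, depending only on $c^{(1)},c^{(2)}$ and $j$, such that for all $N$ and $\lambda$,*
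$$
\big|\hat T(\lambda)-T-\ell_1(h_1(\lambda))-\ell_2(h_2(\lambda))\big|\le L\big(\|h_1(\lambda)\|^2+\|h_2(\lambda)\|^2\big).
$$

*Proof.* We first fix a regime and omit $i$, $j$ and $\lambda$. All $O$-terms are valid for every $h$, with constants depending only on the operator norm of $R$.

By (T4), $|\hat\tau-\tau|\le\|h\|$. Hence $\tilde h=h-(\hat\tau-\tau)\,\mathrm{Id}$ has operator norm at most $2\|h\|$. The equation $(c+h)\hat v=\hat\tau\hat v$ reads
$$
(\tau\,\mathrm{Id}-c)\hat v=\tilde h\hat v.
$$
Put $\gamma=\langle\hat v,v\rangle\in[0,1]$. Applying $R$ to this equation, and separately taking its inner product with $v$, we obtain
$$
\hat v-\gamma v=R\tilde h\hat v,\qquad\langle\tilde h\hat v,v\rangle=0.\tag{B.3}
$$
The first identity gives
$$
\tfrac12\|\hat v-v\|^2=1-\gamma\le1-\gamma^2=\|R\tilde h\hat v\|^2=O(\|h\|^2).
$$
Therefore $\tilde h\hat v=hv-(\hat\tau-\tau)v+O(\|h\|^2)$. Inserting this in (B.3) and using $Rv=0$ yields
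$$
\hat v-v=Rhv+O(\|h\|^2),\qquad\hat\tau-\tau=\langle hv,v\rangle+O(\|h\|^2).\tag{B.4}
$$

Now let $\psi_i$ stand for $\tau_j^{(i)}$ or for $v_j^{(i)}$, and let $e_i$ be its estimator minus $\psi_i$. In both cases
$$
\hat T-T=2\langle\psi_1-\psi_2,e_1\rangle+2\langle\psi_2-\psi_1,e_2\rangle+\|e_1-e_2\|^2 .
$$
We have shown that $\|e_i\|=O(\|h_i\|)$, which bounds the last term. By (B.4), the first two terms equal $\ell_i(h_i)+O(\|h_i\|^2)$ for $i=1,2$. For eigenfunctions this uses that the range of $R^{(i)}$ is orthogonal to $v_j^{(i)}$. $\square$

### B.3 The untrimmed estimator without a change

This section is needed only if $\varepsilon=0$ and $c^{(1)}=c^{(2)}$. The argument of DK for equal kernels uses trimming, but their simulations include $\varepsilon=0$, so we cover this case too.

**Lemma B.3.** *Let Assumption 2.1 hold, with $\varepsilon=0$ and $c^{(1)}=c^{(2)}$. If $\sigma_1(\ell_1),\sigma_2(\ell_2)>0$ for some continuous linear forms $\ell_1,\ell_2$, then $\beta_N=o_P(1)$.*

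*Proof.* With $S_k=\sum_{n\le k}Y_n$,
$$
\sqrt{Nf(k)}=\sqrt{\frac{N}{k(N-k)}}\,\Big\|S_k-\frac kNS_N\Big\|\ge\frac{\|S_k\|}{\sqrt k}-\frac{\|S_N\|}{\sqrt N}.
$$
The last term is $O_P(1)$. For every $\eta\in(0,\theta_0)$,
$$
\max_{1\le k\le k_0}\frac{\|S_k\|}{\sqrt k}\ge\frac{\sigma_1}{\|\ell_1\|}\sup_{\eta\le t\le\theta_0}\frac{|\mathbb B_N(t)|}{\sqrt t}.
$$
By the law of the iterated logarithm, $\limsup_{t\downarrow0}|\mathbb B(t)|/\sqrt t=\infty$ almost surely. Lemma B.1(b) thus shows that $Nf(\hat k)\to\infty$ in probability. For each fixed $k$, both $Nf(k)$ and $Nf(N-k)$ are $O_P(1)$. Hence $\hat N_1,\hat N_2\to\infty$ in probability.

If $\hat N_i$ exceeds the length of regime $i$, then (A.5) bounds $\sup_\lambda\lambda\|h_i(\lambda)\|$ by $O_P(N^{-1/2})$. Otherwise the sum in (A.5) is a difference of two sums within regime $i$. Each has at most $\hat N_i$ terms and the endpoint $a_i$, where $a_1=0$ and $a_2=N$. With $\rho_K$ from Section A.1, each has norm at most $K\rho_1(a_i)+\hat N_i\rho_K(a_i)$ for every $K$. Therefore
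$$
\sup_\lambda\lambda\|h_i(\lambda)\|\le4\rho_K(a_i)+\frac{4K\rho_1(a_i)+\|c^{(i)}\|}{\hat N_i}.
$$
Let $N\to\infty$ and then $K\to\infty$. $\square$
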